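\documentclass[11pt]{article}
\usepackage{amsmath}
\allowdisplaybreaks
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{{\rm d}}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\vt}{\vartheta}
\newcommand{\sect}[1]{\par\vspace{8mm}\noindent{\em #1}\\}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large LIGHT FERMION CORRECTIONS TO HEAVY FERMION PRODUCTION\\ TO ALL ORDERS}\\[7mm]
{\bf Abstract}
\end{center}
\begin{quote}\small
The terms of order $\alpha^{n+1}n_f^n$ in the inclusive rate for heavy fermion
pair production through the vector current are obtained analytically for every
$n$, with the full dependence on mass and energy. Here $n_f$ counts the massless
fermions. The generating function is a linear combination of five functions
whose expansion coefficients are harmonic polylogarithms. The
${\cal O}(\alpha^3n_f^2)$ term is written out. Closed formulas, valid for all
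$n$, are derived for the threshold region and for high energies, and the
large-order behaviour of the series is determined.
\end{quote}

\sect{1.~Introduction}
Hoang, K\"uhn and Teubner~\cite{HKT} found the ${\cal O}(\alpha^2n_f)$
correction to the production of a pair of fermions of mass $m$ in analytic form,
for arbitrary $m^2/s$. Their formula extends Schwinger's ${\cal O}(\alpha)$
result~\cite{Schwinger} by one light fermion loop. The remaining second order
terms were later approximated by Pad\'e methods~\cite{CKS} and then calculated
analytically~\cite{CWW}. In third order the full mass dependence is known
through expansions and numerical solutions of differential equations, first for
the $n_f^2$ terms~\cite{CS} and now for the complete rate~\cite{CGHLM}.

Results for an arbitrary number of light fermion loops exist for
$m=0$~\cite{massless}, for individual moments of the rate~\cite{moments}, for
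the hard correction at threshold~\cite{BC} and for the form
factors~\cite{Grozin}. The last of these is closest to the present work, but it
does not include real radiation. To our knowledge no analytic result for the
rate at general $m^2/s$ has been given with more than one such loop, and no
result of any kind with more than two. This paper supplies the result for any
number of loops.

The following notation is used, with $m$ the pole mass:
\begin{gather*}
x=\frac{m^2}{s},\qquad w=\sqrt{1-4x},\qquad v=w^2,\qquad
p=\frac{1-w}{1+w},\qquad \vt=-\ln p,\\
\nu_1=1+\nu,\qquad \nu_2=2+\nu .
\end{gather*}
As in~\cite{HKT}, the current couples to the heavy fermion and $R$ is normalized
to the point cross section. With $\alpha$ the $\overline{\rm MS}$ coupling at
scale $\mu$, the terms with the highest power of $n_f$ in each order are
\begin{equation}
R=\frac{w(3-v)}2+\sum_{n\ge0}\Big(\frac\alpha\pi\Big)^{n+1}n_f^n\,r_n .
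\end{equation}
In QCD, $r_n$ is multiplied by $C_FT^n$, where $C_F=4/3$ and $T=1/2$.

The starting point is the dispersive method of~\cite{BBB}. Each renormalized loop
multiplies the photon propagator by $(n_f\alpha/3\pi)[\ln(-k^2/\mu^2)-5/3]$.
Powers of this logarithm are generated by
\[
(-k^2)^{\nu-1}=\frac{\sin\pi\nu}{\pi}\int_0^\infty\dd\lambda^2\,
\frac{(\lambda^2)^{\nu-1}}{\lambda^2-k^2},\qquad 0<{\rm Re}\,\nu<1 .
\]
Let $\hat r=\hat r_R+\hat r_V$ be the coefficient of $\alpha/\pi$ from real and
virtual photons of mass $\lambda$. Then
\begin{equation}\label{def}
r_n=\frac1{3^n}\frac{\dd^n}{\dd\nu^n}\Big[e^{-\nu\Lambda}B(\nu)\Big]_{\nu=0},
\qquad
B(\nu)=\frac{\sin\pi\nu}{\pi}\int_0^\infty\frac{\dd\lambda^2}{\lambda^2}
\Big(\frac{\lambda^2}{m^2}\Big)^{\nu}\hat r(\lambda^2),
\end{equation}
where $\Lambda=\ln(\mu^2/m^2)+5/3$. The function $B=B_R+B_V$ is the Borel
transform of the series, with the usual Borel variable $u=-\nu$.

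At fixed $\lambda$ the three particle phase space leads to elliptic integrals.
They are avoided below by integrating over $\lambda$ first.

\sect{2.~Real radiation}
Let $p_1$, $p_2$ and $k$ be the momenta of the heavy fermions and the photon, and
put $z=k^2/s$, $a=(2p_1k+k^2)/s$, $b=(2p_2k+k^2)/s$. Using the symmetry
$a\leftrightarrow b$, the tree level rate is
\begin{equation}\label{tree}
\hat r_R=\int\dd a\,\dd b\,\bigg\{\frac ba-\frac{2(1+z+2x)}{a}
-\frac{(1+2x)(z+2x)}{a^2}+\frac{(1+z)^2-4x^2}{ab}\bigg\}.
\end{equation}
The region of integration is bounded by $\Delta=0$, where
\begin{equation}
\Delta=(ab-z)\,y-x\,[(a+b)^2-4z],\qquad y=1+z-a-b .
\end{equation}
Integration at fixed $y$ gives four times the curly bracket in the two
dimensional integral for $\varrho^R$ in~\cite{HKT}. We therefore need integrals
of the type
\[
I[F]=\nu^2\int\dd z\,\dd a\,\dd b\;z^{\nu-1}F .
\]

At fixed fermion energies $z$ is linear in the cosine of the opening angle, and
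its integral is elementary. (Kreimer~\cite{Kreimer} treated two-loop
self-energies in a related way.) The endpoint $z=0$ does not contribute, so only
collinear configurations remain. They are described by two rapidities:
\[
a=1-2\sqrt x\cosh\eta_a,\qquad q_a=2\sqrt x\sinh\eta_a ,
\]
and likewise for $b$, with
\[
z=k_+k_-,\qquad k_\pm=1-\sqrt x\,(e^{\pm\eta_a}+e^{\pm\eta_b}) .
\]
On this surface $\Delta=0$ and
$\partial\Delta/\partial z=q_aq_b=ab+a+b-2z-v$. It follows that
\begin{equation}\label{edge}
I[z^jf(a,b)]=-\frac{\av{z^{j+1}q_aq_b\,f}}{\nu+j},\qquad
\av F\equiv\frac{\nu^2}2\int\limits_{k_\pm>0}\dd\eta_a\,\dd\eta_b\;z^{\nu-1}F .
\end{equation}
If $F$ depends only on $k_\pm$, one may also write
\begin{equation}\label{lc}
\av F=\nu^2\int\frac{\dd k_+\dd k_-}{y\beta}\,z^{\nu-1}F,\qquad
y=(1-k_+)(1-k_-),\qquad\beta=\sqrt{1-4x/y},
\end{equation}
with $0<k_\pm<1$ and $y>4x$. All integrals will be reduced to
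\begin{gather}
h_0=\av1,\qquad h_1=\av a,\qquad h_2=\av z,\qquad h_3=\av{z/a},\nonumber\\
h_4=\nu I[1/(ab)]=2h_1-h_2-v\av{z/(ab)} .
\end{gather}

Since $a,b\ge z$, all integrals converge and surface terms vanish for large
${\rm Re}\,\nu$. The relations below are derived there and then continued
analytically. Each linear relation remains true if all integrands are multiplied
by $z$ and $\nu$ is replaced by $\nu+1$ in the coefficients. This operation will
be called the shift and denoted by a superscript $+$.

With $\partial_b=\partial/\partial\eta_b$ one has $\partial_bq_b=1-b$ and
\begin{align}
-q_a\partial_bz&=2(a+x)b+a^2-(1-2x)a-(1+a)z,&
(\partial_bz)^2&=(a-z)^2-4xz,\nonumber\\
-q_b\partial_bz&=(1-b)(a-z)-2x(a+b),&
\partial_b^2z&=z-a-2x .\label{der}
\end{align}
We now integrate by parts, in the spirit of~\cite{IBP}. The integral of
$\partial_b[z^\nu f(a)g]$ vanishes, and the choices $g=q_a$, $q_b$ and
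$\partial_bz$ give
\begin{align}
\av{f(a)\,[\,2(a+x)b+a^2-(1-2x)a-(1+a)z\,]}&=0,\nonumber\\
\av{f(a)\,[\,\nu_1z(1-b)-\nu(a-ab-2xa-2xb)\,]}&=0,\label{ibp}\\
\av{f(a)\,[\,\nu a^2-(2\nu+1)(a+2x)z+\nu_1z^2\,]}&=0 .\nonumber
\end{align}
In eq.~(\ref{lc}) the $k_+$ derivative of $k_+^\nu k_-^{\nu-1}(1-k_+)\beta$
gives in addition $\av{(\nu-\nu_1k_+)(y-4x)-2xk_+}=0$. After symmetrization in
$k_\pm$, with $k_++k_-=a+b$, this reads
\begin{equation}\label{N}
\nu_1\av{az-a^2-ab}=N\equiv\nu vh_0-\tfrac12[4\nu+1+(2\nu+1)v]\,h_1+\nu h_2 .
\end{equation}
Eq.~(\ref{N}) and eqs.~(\ref{ibp}) with $f=1$ are solved by
\begin{align}
\av{az}&=\frac{2\nu+1}{\nu_1}h_2+\frac{\nu N}{\nu_1^2},&
\av{a^2}&=-vh_1+\frac{\nu h_2}{\nu_1}-\frac{\nu_2N}{\nu_1^2},\nonumber\\
\av{ab}&=vh_1+h_2+\frac N{\nu_1},&
\av{z^2}&=3\av{az}-2h_2+\frac{2xh_2+\nu v(h_1-h_2)}{\nu_1}.\label{t1}
\end{align}
The choice $f=1/a$ yields
\begin{align}
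2x\av{b/a}&=(1-2x)h_0-3h_1+h_2+h_3,\nonumber\\
\nu_1\av{zb/a}&=(2\nu+1)h_3-\nu(2h_1-h_2),\label{t2}\\
\nu_1\av{z^2/a}&=(2\nu+1)(h_2+2xh_3)-\nu h_1 .\nonumber
\end{align}
With these results, $\av{\Delta/a}=0$ and $\av{\Delta/(ab)}=0$ become
\begin{equation}\label{t3}
\nu_1x\av{b^2/a}=(\nu+2x)h_3+(1-3x\nu_1)h_1+N,\qquad
\av{z(z+v)/(ab)}=h_1+h_3 .
\end{equation}
The five integrals therefore close under the shift:
\begin{gather}
h_0^+=h_2,\qquad h_1^+=\av{az},\qquad h_2^+=\av{z^2},\qquad
h_3^+=\av{z^2/a},\nonumber\\
h_4^+=2h_1^+-h_2^++v\,(h_1-h_2-h_3-h_4),\label{shift}\\
N^+=\nu vh_1-\frac{3\nu+2+(4\nu^2+7\nu+2)v}{2\nu_1}\,h_2
+\frac{\nu\,[2\nu+1-(2\nu+3)v]}{2\nu_1^2}\,N .\nonumber
\end{gather}

Eq.~(\ref{edge}) gives
\begin{gather*}
\nu I[1/a]=-\av{zb+z+z(b-v-2z)/a},\qquad
I[1/a^2]=\av{q_b\,\partial_az/a},\\
\nu I[b/a]=-\av{zb^2+zb+zb(b-v-2z)/a},
\end{gather*}
where $q_a/a^2=\partial_a(1/a)$ was used for $I[1/a^2]$. After inserting
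eq.~(\ref{der}) with $a\leftrightarrow b$, every term on the right is one of the
$h_i$, an entry of eqs.~(\ref{t1})--(\ref{t3}), or the shift of such an entry.
One finds
\begin{align}
I[1/a]&=-\frac{vh_3}{\nu_1}-\frac N{\nu_1^2},\qquad\qquad
I[z/a]=-\frac{vh_3^+}{\nu_2}-\frac{N^+}{\nu_2^2},\nonumber\\
2x\nu_1I[1/a^2]&=(1-\nu)[vh_0-(2+v)h_1+h_2]-2xh_2
+\tfrac12[1+(1-2\nu)v]h_3,\nonumber\\
\nu_1\nu_2I[z/a^2]&=-\frac{\nu(2\nu+3)}{\nu_1}N-\nu(1+v)h_1-2x(2\nu+1)h_2
\nonumber\\
&\quad+\tfrac12(2\nu+1)[1-(2\nu+1)v]h_3,\nonumber\\
\nu_2I[b/a]&=\frac{(\nu-3)v}{2\nu_1}h_1-\frac{3+(4\nu-1)v}{4\nu_1}h_2
-\frac{(2\nu+1)v}{\nu_1}h_3\nonumber\\
&\quad-\frac{6\nu+9+(2\nu+1)v}{4\nu_1^2}N-\frac{N^+}{2\nu_2}.\label{Is}
\end{align}
According to eq.~(\ref{tree}) they enter in the combination
\begin{align}
\nu^2\int\dd z\,z^{\nu-1}\hat r_R&=I[b/a]-(3-v)I[1/a]-2I[z/a]
-\frac{3-v}2\big(2xI[1/a^2]+I[z/a^2]\big)\nonumber\\
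&\quad+\frac{(3-v)(1+v)}{4\nu}h_4+\frac{2h_4^+}{\nu_1}
+\frac{h_4^{++}}{\nu_2}.\label{sum}
\end{align}
It is convenient to introduce
\[
(\chi_0,\chi_1,\chi_2,\chi_3,\chi_4^R)
=\frac{\sin\pi\nu}{\pi\nu}\,x^{-\nu}\,(wh_0,\,h_1,\,h_2,\,wh_3,\,h_4).
\]
Substitution of eqs.~(\ref{shift}) and (\ref{Is}) in eq.~(\ref{sum}) then leads to
\begin{equation}\label{BR}
B_R=\frac1\nu\Big[wb_0\chi_0+b_1\chi_1+b_2\chi_2+\frac{b_3}w\chi_3
+b_4\chi_4^R\Big],
\end{equation}
where
\begin{align}
b_0&=\frac{3(3-v)}2-\frac{9-5v}{2\nu_1}+\frac4{\nu_1^2}-\frac2{\nu_1^3}
-\frac6{\nu_2}+\frac{1-3v}{\nu_2^2}-\frac{2(3-v)}{\nu_2^3},\nonumber\\
b_1&=-\frac{3(3-v)(2+v)}2+\frac{31-8v-7v^2}{4\nu_1}-\frac{7+v}{\nu_1^2}
+\frac{3+v}{\nu_1^3}\nonumber\\
&\quad+\frac{53+30v-3v^2}{4\nu_2}-\frac{5-10v-3v^2}{2\nu_2^2}
+\frac{21-2v-3v^2}{2\nu_2^3},\nonumber\\
b_2&=\frac{3(3-v)}2-\frac{23-14v-v^2}{4\nu_1}+\frac{5-v}{\nu_1^2}
-\frac2{\nu_1^3}\nonumber\\
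&\quad-\frac{5+8v-v^2}{2\nu_2}+\frac{11-22v+3v^2}{4\nu_2^2}
-\frac{4(2-v)}{\nu_2^3},\nonumber\\
b_3&=-\frac{9(1-v)^2+2(2-3\nu)\,v(3-v)}{4\nu_2},\nonumber\\
b_4&=\frac{(3-v)(1+v)}{4\nu}-\frac{2v}{\nu_1}+\frac{v^2}{\nu_2}.\label{b}
\end{align}

The five functions are determined by differential equations~\cite{DE}. At fixed
rapidities $2x\partial_xa=a-1$ and $2x\partial_xz=2z-a-b$. Together with
eq.~(\ref{t1}) this gives
\begin{gather*}
x\partial_xh_2=\nu(h_2-h_1),\qquad
x\partial_xh_1^+=\nu_1(h_1^+-h_0^+),\\
v\,x\partial_xh_0^+=2xh_0^+-\nu_1(2h_0^+-3h_1^++h_2^+).
\end{gather*}
Undoing the shift in the last two relations gives the equations for $h_1$ and
$h_0$. For $h_3$ one uses $2xw\,\partial_x(w/a)=\partial_a(q_a/a)$ and integrates
by parts. For $h_4$ one differentiates the step function $\theta(\Delta)$ in
$I[1/(ab)]$. With the first of eqs.~(\ref{t2}) the results are
\begin{align*}
2xw\,\partial_x(wh_3)&=\nu\,\av{[v(2z-a-b)+(1-a)(b-z)-2x(a+b)]/a}\\
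&=2\nu\,(vh_3-2h_1+h_2),\\
x\partial_xh_4&=-\nu x\,\av{[(a+b)^2-4z]/(ab)}\\
&=-\nu\,[h_0-3h_1+h_2+h_3-4x(2h_1-h_2-h_4)/v].
\end{align*}
Let a prime denote $\dd/\dd\vt=-wx\,\partial_x$. The system becomes
\begin{align}
\chi_0'&=\nu\,[(2/w+w)\chi_0-3\chi_1+\chi_2],\nonumber\\
\chi_1'&=\nu\chi_0,\qquad\chi_2'=\nu w\chi_1,\qquad
\chi_3'=\nu\,(2\chi_1-\chi_2),\label{ode}\\
(\chi_4^R)'&=\nu\,[\chi_0+\chi_3-(2/w+w)\chi_1+(\chi_2+\chi_4^R)/w].\nonumber
\end{align}
This is Henn's canonical form~\cite{Henn}, with the Borel variable in place of the
dimensional regulator.

For $w\to0$, $h_0$ reduces to a Dirichlet integral and behaves as
$\sqrt\pi\,\Gamma^2(1+\nu)\,w^{4\nu-1}/\Gamma(\frac12+2\nu)$. Hence
\begin{equation}\label{bc}
\chi_0\to\kappa\,\Big(\frac{w^4}{x^3}\Big)^\nu,\qquad
\kappa=\frac{\Gamma(1+\nu)\Gamma(1+2\nu)}{\Gamma(1-\nu)\Gamma(1+4\nu)}.
\end{equation}
The other four functions are ${\cal O}(w^{4\nu+1})$, because $k_\pm\le v$ and
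$z\le ab$. The exponents of eq.~(\ref{ode}) at $w=0$ are $4\nu,2\nu,0,0,0$, so
these conditions fix the solution.

The terms of order $w^{4\nu+1}$ cancel in eq.~(\ref{BR}), as they must. The
leading term is most easily found from eq.~(\ref{tree}), whose symmetrized
integrand tends to $6\beta^2/(a+b)^2-6(a-b)^2/(a+b)^4$:
\begin{equation}\label{realthr}
B_R\ \stackrel{w\to0}{\longrightarrow}\
\frac{18\,\nu_1\,\kappa\,w^3\,(64w^4)^\nu}{\nu(2\nu+1)(2\nu+3)(4\nu+1)(4\nu+3)}.
\end{equation}

For the high energy limit one starts from eq.~(\ref{lc}), which gives
\[
\int_0^{1/4}\dd x\,x^{t-1}h_2
=\frac{\nu^2}{t^3}\,
\frac{\Gamma^4(1+t)\,\Gamma^2(1+\nu)}{\Gamma(1+2t)\,\Gamma^2(1+\nu+t)} .
\]
The pole at $t=0$ determines $h_2$ for $x\to0$, and the differential equations
then determine $h_0$, $h_1$ and $h_3$. With $P=-\ln x-2\psi(1+\nu)-2\gamma_E$ and
$Q=P^2/2-\psi'(1+\nu)$ one has, for ${\rm Re}\,\nu>0$,
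\begin{equation}\label{hx}
(h_0,h_1,h_2,h_3)\to\nu^2Q\,(1,1,1,1)+\nu P\,(2,1,0,1)+(1,0,0,-1).
\end{equation}
Eq.~(\ref{shift}) now reduces to $h_4+h_4^+=1-\nu^2/\nu_1^2$. Since $h_4/\nu^2$
vanishes for $\nu\to\infty$, iteration gives
\begin{equation}\label{h4x}
h_4\to1+2\nu^2\sum_{j\ge1}\frac{(-1)^j}{(j+\nu)^2}.
\end{equation}

Eq.~(\ref{ode}) also allows a constant in $\chi_3$ which is not accompanied by
$x^{-\nu}$. It dominates for $-\frac12<{\rm Re}\,\nu<0$, where the integral for
$h_3$ still converges. Use $a$ and $z$ as variables by means of eq.~(\ref{der}),
and put $z=x\xi$, $a=x(\xi+2\sqrt\xi\cosh\eta)$. Then $|q_a|\to1$, and the
constant is
\begin{equation}\label{G}
\frac{2\nu\sin\pi\nu}{\pi}\int_0^\infty\!\dd\eta\int_0^\infty\!
\frac{\xi^\nu\,\dd\xi}{\xi+2\sqrt\xi\cosh\eta}
=\frac{\Gamma(1+2\nu)\Gamma(1-\nu)}{\Gamma(1+\nu)}\equiv G .
\end{equation}

\sect{3.~Virtual corrections}
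The Borel transforms of the Dirac and Pauli form factors are due to Grozin. In the
normalization of eq.~(\ref{def}), his eqs.~(27), (51) and (52) in the arXiv
version of~\cite{Grozin}, taken at $\varepsilon=0$ and $u=-\nu$, read
\begin{equation}
F_1=\frac{G\,[(2\cosh\vt+\nu+3\nu^2)\,\Phi+\nu_1(2-3\nu)]}{2\nu\nu_1\nu_2},
\qquad F_2=\frac{G\,(1-\nu)\,\Phi}{\nu_1\nu_2},
\end{equation}
where $\Phi={}_2F_1(1,1-\nu;\frac32;\rho+i0)$ and $\rho=s/4m^2=\cosh^2(\vt/2)$.
They contribute $B_V=w(3-v)\,{\rm Re}\,F_1+3w\,{\rm Re}\,F_2$ to the rate. Real
parts are taken for real $\nu$ and then continued. Using
$\cosh\vt=(1+v)/(1-v)$ one obtains
\begin{equation}\label{BV}
B_V=\frac1\nu\Big[b_4\,\chi_4^V+G\,\frac{w(3-v)(2-3\nu)}{2\nu_2}\Big],\qquad
\chi_4^V=\nu G\sinh\vt\;{\rm Re}\,\Phi .
\end{equation}
The relation $2\rho(1-\rho)\partial_\rho\Phi+[1-2(1-\nu)\rho]\Phi=1$ implies
\begin{equation}\label{odeV}
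(\chi_4^V)'=\nu\,(\chi_4^V/w-G).
\end{equation}
Thus $(0,0,0,-G,\chi_4^V)$ is another solution of eq.~(\ref{ode}). The two
coefficients in eq.~(\ref{BV}) match $b_4$ and the second term of $b_3$, which
were derived from real radiation alone. This checks the reduction for all $\nu$
and $w$.

The connection formulas for ${}_2F_1$ at $\rho=1$ and $\rho=\infty$ give
\begin{align}
\chi_4^V&\ \stackrel{w\to0}{\longrightarrow}\
\pi\nu\tan\pi\nu\,\Big(\frac{w^2}x\Big)^\nu-\frac{2\nu G}{1-2\nu}\,w
+{\cal O}(w^3),\label{Vthr}\\
\chi_4^V&\ \stackrel{x\to0}{\longrightarrow}\ G-\pi\nu\cot\pi\nu\;x^{-\nu}.
\label{Vx}
\end{align}

\sect{4.~The total rate}
With $\chi_4=\chi_4^R+\chi_4^V$, the sum of eqs.~(\ref{BR}) and (\ref{BV}) is
\begin{equation}\label{main}
\boxed{\,B(\nu)=\frac1\nu\Big[wb_0\chi_0+b_1\chi_1+b_2\chi_2
+\frac{b_3}{w}(\chi_3-G)+b_4\chi_4\Big]-\frac{9\,G\,(1-v)^2}{4\,\nu\nu_2\,w}\,}
\end{equation}
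This is the main result of the paper. The $b_i$ are listed in eq.~(\ref{b}). The
vector $(\chi_0,\chi_1,\chi_2,\chi_3-G,\chi_4)$ solves eq.~(\ref{ode}), with the
threshold behaviour given by eqs.~(\ref{bc}) and (\ref{Vthr}).

To extract the $r_n$, write $\chi_i=\sum_n\nu^n\chi_{i,n}$ and
$B=\sum_n\nu^nW_n$, so that
\begin{equation}
r_n=\frac{n!}{3^n}\sum_{j=0}^n\frac{(-\Lambda)^j}{j!}\,W_{n-j}.
\end{equation}
Let $\ell=-\ln x$, $\tau=\ln(w^2/x)$ and $L=\ell+2\tau$. The only kernels in
eq.~(\ref{ode}) are
\[
\dd\vt=-\frac{\dd p}p,\qquad
w\,\dd\vt=\dd\ell=-\frac{\dd p}p+\frac{2\,\dd p}{1+p},\qquad
\frac{\dd\vt}w=\dd\tau=-\frac{\dd p}p-\frac{2\,\dd p}{1-p}.
\]
Each order in $\nu$ follows from the preceding one by a single integration with
these kernels. By induction $\chi_{i,n}$ is a linear combination of harmonic
polylogarithms~\cite{HPL} of $p$ with weight at most $n$. Consequently $W_n$
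consists, for every $n$, of harmonic polylogarithms of weight at most $n+2$ with
coefficients rational in $w$.

The first orders require $\kappa=1-6\zeta(2)\nu^2+18\zeta(3)\nu^3+\dots$ and
$G=1+2\zeta(2)\nu^2-2\zeta(3)\nu^3+\dots$. Up to weight two the nonvanishing
coefficients are $\chi_{0,0}=1$, $\chi_{0,1}=L$, $\chi_{1,1}=\vt$ and
\begin{align}
\chi_{0,2}&=\tfrac12L^2-\tfrac32\vt^2-6\zeta(2),\nonumber\\
\chi_{1,2}&=\tfrac32\vt^2+4\Li(p)+2\Li(-p)-3\zeta(2),\nonumber\\
\chi_{2,2}&=\tfrac12\vt^2+2\vt\ln(1+p)-2\Li(-p)-\zeta(2),\nonumber\\
\chi_{3,2}&=\vt^2,\qquad\chi_{4,2}=\pi^2+2\chi_{1,2}-\vt L .
\end{align}
The next ones are the following iterated integrals, all starting at $w=0$:
\begin{align}
\chi_{0,3}&=\tfrac16L^3-\pi^2L+18\zeta(3)
+\int\big\{(\chi_{2,2}-3\chi_{1,2})\,\dd\vt-\tfrac32\vt^2\,\dd L\big\},\nonumber\\
\chi_{1,3}&=\int\chi_{0,2}\,\dd\vt,\qquad
\chi_{2,3}=\int\chi_{1,2}\,\dd\ell,\qquad
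\chi_{3,3}=\int(2\chi_{1,2}-\chi_{2,2})\,\dd\vt,\nonumber\\
\chi_{4,3}&=\pi^2\tau+\int\big\{(\chi_{0,2}+\vt^2-2\zeta(2))\,\dd\vt
-\chi_{1,2}\,\dd L+(\chi_{2,2}+\chi_{4,2}-\pi^2)\,\dd\tau\big\},\nonumber\\
\chi_{4,4}&=\tfrac13\pi^4+\tfrac12\pi^2\tau^2
+\int\big\{(\chi_{0,3}+\chi_{3,3}+2\zeta(3))\,\dd\vt-\chi_{1,3}\,\dd L\nonumber\\
&\hspace{42mm}+(\chi_{2,3}+\chi_{4,3}-\pi^2\tau)\,\dd\tau\big\}.
\end{align}
The pole at $\nu=0$ cancels in eq.~(\ref{main}), and one finds
\begin{align}
W_0&=\frac{(3-v)(1+v)}4\chi_{4,2}+\frac{33+22v-7v^2}{16}\vt
-\frac{w(3-v)}2L+\frac{3w(5-3v)}8,\\[2mm]
W_1&=\frac{(3-v)(1+v)}4\chi_{4,3}-\frac{v(4-v)}2\chi_{4,2}
-\frac{9-6v+5v^2}{8w}\vt^2\nonumber\\
&\quad+\frac{3-30v+11v^2}{16}\chi_{2,2}+\frac{33+22v-7v^2}{16}\chi_{1,2}
-\frac{237+62v-59v^2}{32}\vt\nonumber\\
&\quad+w\Big[\frac{3-v}2\big(2\zeta(2)-\chi_{0,2}\big)+\frac{39-17v}8L
-\frac{75-29v}{16}\Big],\\[2mm]
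W_2&=\frac{(3-v)(1+v)}4\chi_{4,4}-\frac{v(4-v)}2\chi_{4,3}
+\frac{v(8-v)}4\chi_{4,2}\nonumber\\
&\quad-\frac{9-6v+5v^2}{8w}\chi_{3,3}+\frac{9+30v-7v^2}{16w}\vt^2\nonumber\\
&\quad+\frac{3-30v+11v^2}{16}\chi_{2,3}+\frac{51+2v-9v^2}{16}\chi_{2,2}\nonumber\\
&\quad+\frac{33+22v-7v^2}{16}\chi_{1,3}-\frac{237+62v-59v^2}{32}\chi_{1,2}
+\frac{253+86v-59v^2}{32}\vt\nonumber\\
&\quad+w\Big[-\frac{3-v}2\big(\chi_{0,3}+4\zeta(2)+2\zeta(3)\big)
+\frac{39-17v}8\chi_{0,2}\nonumber\\
&\hspace{18mm}-\frac{99-37v}{16}L+\frac{143-35v}{16}\Big].
\end{align}
$W_0$ is identical to Schwinger's function, and $W_1$ corresponds to the order
treated in~\cite{HKT}. The ${\cal O}(\alpha^3n_f^2)$ correction is
$r_2=(2W_2-2\Lambda W_1+\Lambda^2W_0)/9$.

Near threshold real radiation is suppressed, see eq.~(\ref{realthr}). Up to terms
of order $w^2$ times logarithms, eqs.~(\ref{BV}) and (\ref{Vthr}) give
\begin{equation}
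B\ \stackrel{w\to0}{\longrightarrow}\
\frac{3\pi\tan\pi\nu}{4\nu}\Big(\frac{sw^2}{m^2}\Big)^\nu
-\frac{3G\,(4-3\nu)}{(1-2\nu)\,\nu_2}\,w .
\end{equation}
The second term is the hard correction studied in~\cite{BC}. The scales $sw^2$
and $m^2$, proposed in~\cite{HKT} for the two terms, are seen to remove the
logarithms for every $n$. For $\mu^2=s$,
\begin{align}
r_1&\to\Big(3\ln w-\frac52\Big)\zeta(2)+\Big(4\ln2+\frac{11}6\Big)w,\nonumber\\
r_2&\to\frac{\zeta(2)}2\Big[\Big(2\ln w-\frac53\Big)^2+4\zeta(2)\Big]
-\frac23\Big[\Big(2\ln2+\frac{11}{12}\Big)^2+4\zeta(2)+\frac{59}{16}\Big]w .
\end{align}
The first line agrees with~\cite{HKT}. Multiple Coulomb exchange is not included,
so applications require $w\gg\alpha$.

To obtain the high energy expansion, note that the system for the $h_i$ is
rational in $x$, with finite singular points only at $x=0$ and $x=1/4$. For
non-integer $\nu$ it has four solutions which are power series in $x$ with
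coefficients at most quadratic in $\ln x$. The series converge for $x<1/4$, and the
recursion for the term $x^j$ divides only by $j$ and $j-\nu$. The fifth solution
has constant $\chi_3$. By eq.~(\ref{G}) it cancels between real and virtual
radiation. The square bracket in eq.~(\ref{main}) is therefore $x^{-\nu}$ times a
series which converges at all energies above threshold.

The series is fixed by eq.~(\ref{hx}) and by the limit of $\chi_4$. The latter
follows from eqs.~(\ref{h4x}), (\ref{Vx}) and
$\pi^2\cos\pi\nu/\sin^2\pi\nu=\sum_{j=-\infty}^\infty(-1)^j/(j+\nu)^2$:
\begin{equation}\label{Psi}
\chi_4\to\frac{\nu\sin\pi\nu}{\pi}\,x^{-\nu}\,\Psi,\qquad
\Psi=\sum_{j\ge1}(-1)^j\Big[\frac1{(j+\nu)^2}-\frac1{(j-\nu)^2}\Big].
\end{equation}
One step of the recursion supplies the terms linear in $x$. The logarithms cancel
at both orders, and
\begin{equation}\label{high}
B\ \stackrel{x\to0}{\longrightarrow}\ x^{-\nu}\,\frac{\sin\pi\nu}{\pi\nu}\,
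\frac{2}{\nu_1\nu_2}\Big[\Psi+\frac1{\nu_1^2}-\frac1{\nu_2^2}
+\frac{9x}{1-\nu}\Big].
\end{equation}
The leading term is the massless result of~\cite{massless}. For $\mu^2=s$,
\begin{align}
r_1&\to\zeta(3)-\frac{11}8-\frac{13}2\,x,\nonumber\\
r_2&\to\frac{151}{54}-\frac{19}9\zeta(3)-\frac16\zeta(2)
+\Big(\frac{125}{18}-2\zeta(2)\Big)x .
\end{align}
The first line again agrees with~\cite{HKT}. After multiplication by
$C_FT^2=1/3$, the second reproduces the known $\alpha_s^3n_f^2$ terms of the
massless rate~\cite{as3} and of its $m^2/s$ correction~\cite{CK,CS}.

The same series locates the singularities of $B$. Its starting values, its
recursion and the $b_i$ have poles only at integer $\nu$. All other singularities
thus come from the last term of eq.~(\ref{main}), which can be written as
\[
\frac{3G}{2\nu\nu_2}\;m\frac{\partial}{\partial m}\,\frac{w(3-v)}2 .
\]
The first factor is the Borel transform of the on-shell mass
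counterterm~\cite{pole,Grozin}. Hence all half-integer renormalons of the rate are
those of the pole mass. For the leading one this is the expected absence of linear
power corrections with a short distance mass, recently studied beyond the abelian
approximation in~\cite{FHMT}. In the pole scheme the singularity at $\nu=-1/2$ is
the only one with $|\nu|<1$, and at fixed $s>4m^2$ it implies
\begin{equation}
r_n\ \stackrel{n\to\infty}{\longrightarrow}\
\frac{3\,(1-v)^2}{2w}\,e^{5/6}\,\frac\mu m\,\Big(-\frac23\Big)^n\,n!\,.
\end{equation}

Finally, eq.~(\ref{main}) also removes the restriction of~\cite{HKT} to a
secondary fermion of mass $m_2\ll m$. Their second order correction is
\[
\varrho^R+\varrho^V=\frac13\int_{4m_2^2}^\infty\frac{\dd\lambda^2}{\lambda^2}
\Big(1+\frac{2m_2^2}{\lambda^2}\Big)\sqrt{1-\frac{4m_2^2}{\lambda^2}}\;
\hat r(\lambda^2).
\]
Parseval's formula turns this into a single Mellin--Barnes integral of the type
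used in~\cite{BM}. For any $m_2>0$ and $0<c<1$,
\begin{equation}
\varrho^R+\varrho^V=\int_{c-i\infty}^{c+i\infty}\frac{\dd\nu}{2\pi i}\,
\Big(\frac{m^2}{4m_2^2}\Big)^\nu\,
\frac{\pi^{3/2}\,\nu_1\,\Gamma(\nu)}{4\,\Gamma(\nu+\frac52)\sin\pi\nu}\;B(\nu).
\end{equation}
The formula also holds for the real and virtual parts separately. With
eq.~(\ref{realthr}) inserted, the residue at $\nu=0$ reproduces the threshold
formula for $\varrho^R$ in~\cite{HKT}, including its constant $898/27-4\zeta(2)$.

\sect{5.~Summary}
The corrections of order $\alpha^{n+1}n_f^n$ to heavy fermion production through
the vector current have been obtained for all $n$ and all $s>4m^2$. They are
generated by eq.~(\ref{main}) and are harmonic polylogarithms in every order. The
case $n=2$ puts a term previously known from expansions and numerical methods into
analytic form. For $n\ge3$ the full mass dependence appears to be new. The same
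formula gives the threshold, high energy and large-order limits. Terms with lower
powers of $n_f$ lie outside this calculation.

\end{document}
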